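# Sharp count and stability of stationary localized states due to a nonlinear dimeric impurity in one dimensional systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum number of stationary localized states produced by two adjacent quadratic nonlinear impurities with arbitrary real strengths and arbitrary mutual hopping $V$. The maximum is eight below an explicit threshold $V_c\approx0.546$, five in the perfect chain, and six in all other cases. This corrects phase diagrams in the literature. We also derive an explicit stability criterion which, away from the critical lines, decides every state but at most one. For the perfect chain and the bond defect, with strengths of equal sign, the count is extended to all nonlinearity powers $0<\sigma\le2$.

## I. Introduction

The discrete nonlinear Schrödinger equation with power law nonlinearity is

$$i\frac{dC_n}{dt}=V_{n,n+1}C_{n+1}+V_{n-1,n}C_{n-1}+\chi_n|C_n|^\sigma C_n . \tag{1}$$

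Here $\chi_n$ is the nonlinear strength at site $n$ and $V_{n,n+1}$ is the hopping element. The equation models the self trapping of excitations in molecular chains [1,2]. A stationary localized (SL) state is a solution $C_n=\phi_ne^{-iEt}$ with $\sum_n|\phi_n|^2=1$. We identify states that differ by a constant phase, and we count mirror images separately.

SL states due to one nonlinear impurity were found in ref. [3]. Gupta and Kundu treated two adjacent impurities of equal strength in a chain [4,5] and in a Cayley tree [6]. Brazhnyi and Malomed obtained exact modes for two equal nonlinear sites and studied their symmetry breaking and, numerically, their stability [7].

Unequal strengths were considered by Ghosh, Gupta and Kundu [8]. For $\sigma=2$ they reduced the problem to one algebraic equation and drew phase diagrams for three values of the hopping $V$ inside the dimer. They reported at most five states for $V=1$, and at most seven for $V=1/2$ and for $V=2$. From a flow of the variational parameter they also inferred that half of the states are stable, namely those whose energy grows with the nonlinearity. The same counting rule appears for a modified equation in ref. [9]. To our knowledge, none of these statements has been proved.

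We settle the counting problem for every $V>0$. For $\sigma=2$, the maximum number of SL states over all real $\chi_0,\chi_1$ is

$$N_{\max}(V)=\begin{cases}8,&0<V<V_c,\\ 6,&V_c\le V<1,\\ 5,&V=1,\\ 6,&V>1,\end{cases}\qquad V_c=\tfrac12\sqrt{1+3^{-3/2}} . \tag{2}$$

This confirms the value five of ref. [8] and corrects both values seven. We also show that the stability rules of ref. [8] fail for the dynamics of eq. (1), and we give a criterion to replace them.

Eq. (2) is proved in Sec. II. Stability is treated in Sec. III and other powers in Sec. IV. Sec. V is a summary.

## II. Nondegenerate nonlinear dimer impurity

Let $\sigma=2$, $\chi_0=a$, $\chi_1=b$ and $\chi_n=0$ otherwise. Let $V_{0,1}=V>0$, with all other hopping elements equal to one. The perfect chain has $V=1$, and a Cayley tree of connectivity $K$ reduces to $V=1/\sqrt K$ [6].

We start from the reduction of refs. [4,5,8]. Square summability forces $E=\eta+1/\eta$ with $0<|\eta|<1$, and

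$$\phi_{1+j}=\eta^j\phi_1,\qquad \phi_{-j}=\eta^j\phi_0\qquad(j\ge0).$$

The equations at the impurity sites show that $\beta=\phi_1/\phi_0$ is real and nonzero. Put $\lambda=1/\eta$ and $x=|\phi_0|$. The SL states then correspond one to one to the solutions with $|\lambda|>1$ of

$$ax^2=\lambda-V\beta,\qquad b\beta^2x^2=\lambda-V/\beta,\qquad (1+\beta^2)x^2=1-\lambda^{-2}. \tag{3}$$

These equations are invariant under reversal of the signs of $a,b,\lambda,\beta$. They are also invariant under the reflection that exchanges $a$ with $b$ and $\beta$ with $1/\beta$.

Write $\beta=\epsilon e^u$ with $\epsilon=\pm1$, and define

$$\begin{gathered}\gamma=\cosh u,\qquad \mu=\epsilon\lambda/V,\qquad z=\lambda^2=V^2\mu^2,\qquad \rho=2\gamma-\mu,\\ B=\gamma\rho+\gamma^2-1,\qquad D=(z-3)\mu B+2\rho .\end{gathered} \tag{4}$$

We call a state *aligned* if $\mu>0$ and *twisted* if $\mu<0$. By the two symmetries, three cases remain.

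**1. $a=b>0$**

This case supplies the lower bounds in eq. (2). Subtracting the first two of eqs. (3) gives $\beta=\pm1$ or $a\beta x^2=V$. We obtain the familiar three families [4–7],

$$a=G_\pm(\lambda)=\frac{2\lambda^2(\lambda\mp V)}{\lambda^2-1}\quad(\beta=\pm1),\qquad a=G_*(\lambda)=\frac{\lambda^3}{\lambda^2-1}\quad(\lambda>2V). \tag{5}$$

In the last family $\lambda=V(\beta+1/\beta)$, so each root gives two states.

Each of eqs. (5) equates a linear function with $a(1-\lambda^{-2})$, which is strictly concave for $\lambda>1$. Hence each has at most two roots with $\lambda>1$. A root with $\lambda<-1$ occurs only for $G_-$ and $V>1$, and then there is exactly one. The function $G_*$ decreases on $(1,\sqrt3)$ and increases beyond.

For $V\ge1$, both $G_+$ on $\lambda>V$ and $G_*$ on $\lambda>2V$ are increasing. Thus there are at most five states for $V=1$ and at most six for $V>1$. These numbers are reached for large $a$.

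For $V<1$ we need two thresholds. The minimum of $G_-$ on $\lambda>1$ is

$$g_0=l^3=2V+3l,\qquad l>\sqrt3 .$$

It increases with $V$ and is the only positive root of $(g_0-2V)^3=27g_0$. The second threshold is

$$g_1=G_*(2V)=G_+(2V)=\frac{8V^3}{4V^2-1},$$

with $g_1=\infty$ for $V\le1/2$. It decreases on $(1/2,\sqrt3/2)$ and is at most $8/3$ on $[\sqrt3/2,1]$. Substitution shows that $g_1=g_0$ exactly when $(4V^2-1)^2=1/27$. Therefore

$$g_0<g_1\quad\text{if and only if}\quad V<V_c. \tag{6}$$

The family $G_-$ needs $a\ge g_0$, and two roots of $G_*$ need $a<g_1$. Hence there are at most six states for $V_c\le V<1$, and six occur for large $a$. For $V<V_c$ there are at most eight. Since $G_+<G_-$ and $G_*<G_-$, all eight occur when $g_0<a<g_1$.

**2. $a,b>0$ and $a\ne b$**

Put $a=ge^{-c}$ and $b=ge^c$ with $c>0$, and let $w=u+c$. The first two of eqs. (3) give $\lambda-V/\beta=e^{2w}(\lambda-V\beta)$. It follows that

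$$\mu=\frac{\sinh(w+u)}{\sinh w},\qquad \rho=\frac{\sinh c}{\sinh w},\qquad (1+\beta^2)x^2=\frac{\epsilon Vp}{g},\qquad p=\frac{\sinh2u}{\sinh w}. \tag{7}$$

Thus $\epsilon$ is the sign of $p$. Call $u$ *admissible* if $z>1$. The SL states are the admissible roots of

$$G(u):=V|p|\,\frac{z}{z-1}=g. \tag{8}$$

Let $\tau=\coth w$, so that $\mu=\gamma+\tau\sinh u$ and $\tau'=1-\tau^2$. Differentiation with respect to $u$ gives

$$h:=\frac{p'}p=\frac{B}{\gamma\sinh u},\qquad \Lambda:=\frac{\mu'}\mu=\frac{\mu B-\rho}{\mu\gamma\sinh u},$$

$$(\ln G)'=h-\frac{2\Lambda}{z-1}=\frac{D}{(z-1)\mu\gamma\sinh u}. \tag{9}$$

The key observation is that $p$ and $\mu$ solve the same linear equation, $f''+2\tau f'=3f$. Hence $h'=3-2\tau h-h^2$ and $\Lambda'=3-2\tau\Lambda-\Lambda^2$. At a critical point of $G$ we have $2\Lambda=(z-1)h$, so $\tau$ cancels from the second derivative. We obtain

$$3-z=\frac{2\rho}{\mu B}\ne0,\qquad (\ln G)''=\frac{3(2\Lambda^2+z-3)}{z-1}. \tag{10}$$

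In particular, every local maximum of $G$ has $z<3$. We shall also use the elementary fact that three roots of eq. (8) in one admissible interval force a local maximum of height at least $g$.

The points $-c$, $-c/2$ and $0$ divide the $u$ axis into four intervals.

- On $I_1=(0,\infty)$, $\mu=2\gamma-\rho$ increases from $1$. Here $\rho>0$ and $B>\rho$, so every critical point satisfies
$$0<3-z<2/\mu. \tag{11}$$
- On $I_2=(-\infty,-c)$, we have $\rho<0$ and hence $\mu>2$.
- On $I_3=(-c,-c/2)$, the states are twisted and $\lambda>1$. Since $\Lambda=2\coth(w+u)-\coth w<0$, the admissible set is an interval. Here $\mu<0$ and $\rho,B>0$, so critical points have $z>3$. Hence $I_3$ carries at most two states.
- On $I_4=(-c/2,0)$, $\mu$ increases from $0$ to $1$ and $|p|$ decreases to $0$. Hence $I_4$ carries one state if $V>1$ and none otherwise.

A state on $I_3$ also requires $g\ge g_0$. Indeed, eqs. (3) and the inequality of arithmetic and geometric means give

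$$1-\lambda^{-2}=\frac{\lambda+V|\beta|}{a}+\frac{\lambda+V/|\beta|}{b}\ge\frac{2(\lambda+V)}g. \tag{12}$$

It remains to count the states on $I_1\cup I_2$, where

$$p^2=4\gamma^2(\mu^2+1-2\mu\gamma)>0. \tag{13}$$

*(a) $V\ge1$.* On $I_2$ we have $z>4$. There is no local maximum, so there are at most two states.

Suppose that $I_1$ contains a critical point. Then $1<\mu^2\le z<3$, and eq. (13) gives $1<\gamma<(\mu^2+1)/2\mu$. Since $\mu B>0$,

$$D\ge(\mu^2-3)\mu(3\gamma^2-\mu\gamma-1)+4\gamma-2\mu .$$

The right side is concave in $\gamma$. At the two ends of the range of $\gamma$ it equals

$$(2-\mu)(\mu-1)^2(\mu+2)\qquad\text{and}\qquad\frac{(\mu^2-1)^3}{4\mu}.$$

Both values are positive, which contradicts $D=0$. Thus $G$ is monotone on $I_1$, which carries at most one state. The total is at most five for $V=1$ and at most six for $V>1$.

*(b) $V<1$.* Every state on $I_1\cup I_2$ is a zero of

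$$\Theta(u)=\frac Vg\sinh2u\,\sinh^2(w+u)-\sinh w\,\sinh^2(w+u)+V^{-2}\sinh^3w .$$

Expanding the products gives

$$\begin{aligned}4\Theta={}&\frac Vg\big[\sinh(6u+2c)-\sinh(2u+2c)-2\sinh2u\big]-\sinh(5u+3c)\\&+\sinh(3u+c)+V^{-2}\sinh(3u+3c)-(3V^{-2}-2)\sinh(u+c).\end{aligned}$$

For $k=6,5,3,2,1,-1,-2,-3,-5,-6$, the coefficients of $e^{ku}$ have the signs

$$+,\ -,\ +,\ -,\ -,\ +,\ +,\ -,\ +,\ -.$$

By Descartes' rule, $\Theta$ has at most seven real zeros, counted with multiplicity. One of them lies in $I_3$, because $\Theta(-c)<0<\Theta(-c/2)$. So $I_1\cup I_2$ carries at most six states, and the total is at most eight.

*(c) $V_c\le V<1$.* If $g<g_0$, then $I_3$ carries no state, and (b) gives at most six. For $g\ge g_0$ we show that every local maximum on $I_1\cup I_2$ lies below $g_0$.

Such a maximum has $z<3$. Since $V>1/2$, it also has $\mu<\sqrt{12}$. Note that $g_0>1+3\sqrt3>6$.

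First let $\mu\ge5/2$, so that $5/4<\lambda<\sqrt3$. Maximizing eq. (13) over $\gamma$ gives

$$\Big(\frac p\mu\Big)^2\le\frac{4(\mu^2+1)^3}{27\mu^4}\le\frac{4\cdot13^3}{27\cdot144}<1.6^2 .$$

Hence $G=(p/\mu)G_*(\lambda)<1.6\cdot\frac{125}{36}<6<g_0$.

Next let $\mu<5/2$. Then $\mu^2+1<3\mu$, so the right side of eq. (13) decreases for $\gamma\ge1$. This gives $p\le2(\mu-1)$, that is, $G\le G_+(\lambda)$.

On $I_1$, eq. (11) gives $z-1>2(\lambda-V)/\lambda$, and so

$$G_+(\lambda)<2(\lambda-V)+\lambda<3\sqrt3<g_0 .$$

On $I_2$ we have $2V<\lambda<\sqrt3$. The strict concavity used in case 1, together with eq. (6), gives

$$G_+(\lambda)<\max\{G_+(2V),G_+(\sqrt3)\}=\max\{g_1,\,3(\sqrt3-V)\}\le g_0 .$$

The admissible parts of $I_1$ and $I_2$ are intervals, so each carries at most two states. With $I_3$, the total is at most six.

**3. $ab\le0$**

If $b=0$, then $\beta=V/\lambda$ and $\lambda^4-V^4=a\lambda(\lambda^2-1)$. There are at most four states.

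Now let $a=-ge^{-c}$ and $b=ge^c$, with $c$ real. The states with $\lambda>1$ are the admissible roots $u>0$ of eq. (8), where

$$\mu=\frac{\cosh(w+u)}{\cosh w},\qquad p=\frac{\sinh2u}{\cosh w},\qquad \rho=\frac{\cosh c}{\cosh w}.$$

By symmetry, the states with $\lambda<-1$ are obtained by reversing the sign of $c$.

Eqs. (9) and (10) hold with $\tau=\tanh w$. Since $h>0$, the function $G$ increases wherever $\Lambda\le0$. At a critical point, $(\ln G)''$ has the sign of $\Lambda^2-q$, where

$$\frac1q=\frac{\mu B}{\rho}=\mu\Big(\gamma+\frac{\sinh u}{\coth u-\tanh w}\Big).$$

The factor in parentheses is increasing and exceeds one. Furthermore,

$$\Lambda=2\tanh(w+u)-\tanh w,\qquad \Lambda'=\frac{4\mu^{-2}-1}{\cosh^2w},\qquad \Lambda(\infty)=1 .$$

If $\Lambda=0$, then $|w+u|\le|w|$, so $\mu\le1$ and $\Lambda'>0$. Hence $\Lambda>0$ exactly on a half line, on which $\mu$ increases and $q$ decreases.

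On this half line, $\Lambda^2-q$ increases as long as $\mu\le2$. Once $\mu>2$, $\Lambda$ decreases to $1$, so $\Lambda^2>1>q$. Thus $\Lambda^2-q$ vanishes at most once, passing from negative to positive values. Consequently no local minimum of $G$ lies to the left of a local maximum.

It follows that an admissible interval carries at most three states. It carries at most two if $G$ diverges at its left end.

Since $\mu(0)=1$ and $\Lambda(0)=\tanh c$, the possibilities for one sign of $c$ are as follows.

- If $V<1$, or if $V=1$ and $c\le0$, the admissible set is a half line with $G$ divergent at its left end. For $V=1$ and $c=0$ this holds because $p\sim2u$ while $z-1=O(u^2)$. There are at most two states.
- If $V=1$ and $c>0$, the admissible set is $(0,\infty)$. There are at most three states.
- If $V>1$, the admissible set is either $(0,\infty)$, or an initial interval with $\Lambda<0$ together with a half line with $G$ divergent at its left end. There are again at most three states.

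Adding the contributions of $c$ and $-c$ gives at most four states for $V<1$, five for $V=1$ and six for $V>1$. This completes the proof of eq. (2).

The maximum on the Cayley tree is therefore six for $K=2,3$ and eight for every $K\ge4$.

For $V<1$, $G$ diverges at both ends of every admissible interval. The number of states is then even, except when $ab(a-b)=0$ or $g$ is a critical value of $G$. Thus the seven state regions reported in ref. [8] cannot exist, either for $V=1/2$ or, by eq. (2), for $V=2$. The critical lines $D=0$ are explicit: for given $\lambda$ one solves a quadratic equation for $\gamma$, and eqs. (3) then give $a$ and $b$.

## III. Stability of the SL states

The substitution $C_n\to(-1)^nC_n^\star$ reverses the signs of $a$, $b$ and $E$, so we may assume $\lambda>1$. Let $H$ be the hopping operator. Linearizing $C=e^{-iEt}(\phi+r_1+ir_2)$ about a real state $\phi$ gives

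$$\dot r_1=-L_-r_2,\qquad \dot r_2=L_+r_1,\qquad L_-=E-H-\chi_n\phi_n^2,\qquad L_+=E-H-3\chi_n\phi_n^2 .$$

Both operators have essential spectrum $[E-2,E+2]$, which is positive. Let $n_\pm$ be the number of negative directions of $L_\pm$ on $\phi^\perp$.

We use two standard facts. First, if both operators are positive definite on $\phi^\perp$, the state is orbitally stable in $\ell^2$ [10]. Second, if $n_+>n_-$, the linearized equation has an exponentially growing solution [11]. In that case we call the state unstable.

The second fact has a short proof here, since the kernel of $L_-$ is spanned by $\phi$ (see below). Let $P$ project onto $\phi^\perp$. On that space, $PL_+P+sL_-^{-1}$ has positive essential spectrum. It has at least $n_+$ negative eigenvalues for small $s>0$ and exactly $n_-$ for large $s$. It therefore has a null vector $v$ for some $s>0$. Then $L_-L_+v=-sv$, which gives the growth rate $\sqrt s$.

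Eliminating the two tails, on which $E-H$ is positive definite, reduces $L_\pm$ to the matrices

$$\ell_-=\begin{pmatrix}V\beta&-V\\-V&V/\beta\end{pmatrix},\qquad \ell_+=\begin{pmatrix}3V\beta-2\lambda&-V\\-V&3V/\beta-2\lambda\end{pmatrix}.$$

The eigenvalues of $\ell_-$ are $0$ and $2\epsilon V\gamma$. Hence the kernel of $L_-$ is one dimensional, with $n_-=0$ for aligned states and $n_-=1$ for twisted states.

To find $n_+$, put $f=(\phi_0,\phi_1)$. Write $v=\tilde v+v'$, where $\tilde v$ continues $\xi=(v_0,v_1)$ by tails $\eta^j$ and $v'$ vanishes on the dimer. Then

$$\langle v,L_+v\rangle=\xi\cdot\ell_+\xi+\langle v',(E-H)v'\rangle ,$$

and the condition $v\perp\phi$ reads $\langle v',\phi\rangle=-\xi\cdot f/(1-\eta^2)$.

On a tail, $E-H$ maps $j\eta^j$ to $(\lambda-\eta)\eta^j$. The expectation of the tail resolvent in $\phi$ is therefore $\eta^3/(1-\eta^2)^2$. By the Cauchy–Schwarz inequality, the constrained minimum of the second term is $\lambda^3(\xi\cdot f)^2$.

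Thus $L_+$ on $\phi^\perp$ has as many negative and null directions as the matrix $M=\ell_++\lambda^3ff^T$. Using eqs. (3) and (4),

$$\det M=\frac{2V^2D}{\gamma},\qquad (-\beta,1)\,M\,(-\beta,1)^T=4V\beta B. \tag{14}$$

We arrive at the following criterion.

- **An aligned state is orbitally stable if $B>0$ and $D>0$.** It is unstable if $B<0$ or $D<0$. Since $B=0$ implies $D\le0$, this decides every aligned state with $D\ne0$.
- **A twisted state is unstable if $D>0$.** Indeed, it has $\beta B<0$, so $M$ is then negative definite and $n_+=2>n_-$.

By eq. (9), when two twisted states exist, the one nearer to the band has $D>0$. For $a=b$ this follows from $D=(2-\mu)(2V+3\lambda-\lambda^3)/V$. Away from the critical lines, therefore, only the outer twisted state is left undecided.

For unequal strengths of the same sign, at most three states meet the stability condition. By eq. (9), such states have $G'>0$ on $I_1$ and $G'<0$ on $I_2$. For $V<1$ they account for at most half of the at most six zeros of $\Theta$ there. For $V\ge1$ each of $I_1$, $I_2$ and $I_4$ carries at most one.

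As an example, take the eight states with $V<V_c$ and $g_0<a=b<g_1$.

- The four asymmetric states have $\rho=0$ and $B>0$. The pair with $\lambda>\sqrt3$ is stable and the other pair is unstable.
- Both symmetric states have $\lambda>2V$, so $B=2-\mu<0$. Both are unstable.
- The inner twisted state is unstable.

At least five of the eight states are thus unstable. The upper symmetric state is unstable even though its energy increases with $a$, in line with the symmetry breaking studied in ref. [7]. Neither rule of ref. [8] holds for the dynamics of eq. (1).

## IV. Other powers of the nonlinearity

Let $a,b>0$, $m=\sigma/2$ and $\kappa=\sigma+1$. The parametrization of case 2 carries over with

$$w=mu+c,\qquad |p|=2\gamma\Big|\frac{\sinh u}{\sinh w}\Big|^{1/m},\qquad G=V^{1/m}|p|\frac z{z-1}=g^{1/m}.$$

The dividing points are now $-c/m$, $-c/(m+1)$ and $0$. We redefine

$$\rho=\Big(1+\frac1m\Big)\gamma-\mu=\Big(\frac{\coth u}m-\tau\Big)\sinh u,\qquad D=(z-\kappa)\mu B+\sigma\rho ,$$

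with $B=\gamma\rho+\gamma^2-1$ as before. The formula for $h$ and eq. (9) remain valid, and $\Lambda=(m+1)\coth(w+u)-m\coth w$.

Direct differentiation gives

$$\Lambda'=\kappa-2m\tau\Lambda-\Lambda^2,\qquad h'=\frac\kappa m+\frac{1-m}{\gamma^2}-2m\tau h-mh^2 .$$

Again $\tau$ cancels at a critical point, and

$$(\ln G)''=\frac{\kappa(z-\kappa)}{m(z-1)}+\frac{1-m}{\gamma^2}+\frac{(3z-\kappa)h^2}2. \tag{15}$$

**1. $0<\sigma\le2$ and $V\ge1$**

By eq. (15), every critical point with $z>\kappa$ is a strict minimum. On $I_2$ we have $|w|<|u|$, so $\mu>2$ and $z>\kappa$. On $I_3$ we have $\mu<0<\rho$ and $\Lambda<0$, so the admissible set is an interval and its critical points have $z>\kappa$. Each of these intervals carries at most two states.

On $I_4$ we have $h<0<\Lambda$ and $0<\mu<1$. It carries at most one state, and only when $V>1$.

On $I_1$ we have $\rho>0$, because $\coth u\ge m\coth mu$. A critical point would therefore have $1<\mu^2\le z<\kappa$. As in case 2(a), we bound $D$ from below by setting $z=\mu^2$. The bound is concave in $\gamma$, and its end values are

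$$\Big(1+\frac1m-\mu\Big)(\mu-1)(\mu^2+\mu-\sigma)\qquad\text{and}\qquad\frac{(\mu^2-1)\big[(\mu^2+1)^2-2\sigma\mu^2\big]}{2\sigma\mu}.$$

Both are positive, so $I_1$ carries at most one state.

For $a=b$, the asymmetric states are given by $c=0$. For $u>0$ they have $\mu>2$ and $\rho\ge0$, hence $D>0$. So there is at most one mirror pair. The remaining states satisfy

$$2(\lambda\mp V)^{1/m}=a^{1/m}(1-\lambda^{-2})\qquad(\beta=\pm1). \tag{16}$$

The upper sign gives at most one root, by monotonicity. The lower sign gives at most two roots with $\lambda>1$, by convexity, and one with $\lambda<-1$ if $V>1$. All these states exist for large $a$.

Thus, for strengths of equal sign and every $0<\sigma\le2$, the maximum is five for $V=1$ and six for $V>1$.

**2. $\sigma>2$**

The restriction $\sigma\le2$ is necessary. For $\sigma>2$, $V=1$ and large $a=b$, eq. (16) has two roots for each sign. Together with an asymmetric pair this gives at least six states, in agreement with ref. [5].

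With a bond defect, ten states can occur. Fix $V>1$ and a value $a^{1/m}=b^{1/m}$ strictly between $2$ and $2/(1-V^{-2})$, and let $m$ grow.

The functions $2(\lambda\mp V)^{1/m}/(1-\lambda^{-2})$ tend pointwise to $2/(1-\lambda^{-2})$. For fixed $m$ they vanish at $\lambda=\pm V$ and diverge as $\lambda\to\infty$. The intermediate value theorem gives three symmetric and three antisymmetric states for large $m$.

On the asymmetric branch, $G$ tends pointwise to $(1+e^{-2u})/(1-V^{-2}e^{-2u})$, which decreases from $2/(1-V^{-2})$ to $1$. For fixed $m$, $G$ diverges as $u\to\infty$. This gives two mirror pairs, and hence at least ten states in all.

## V. Summary

The maximum number of SL states due to a quadratic nonlinear dimer has been determined for all real strengths and all $V>0$. It is given by eq. (2), and it is already attained for equal strengths when mirror images are counted separately. For $V\ge1$ and strengths of equal sign, the same maxima hold throughout $0<\sigma\le2$.

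For $\sigma=2$, stability is governed by the signs of the two explicit quantities $B$ and $D$. We have not decided the stability of the outer twisted state or of aligned states with $D=0$ and $B\ge0$. The sharp count for the remaining cases with $\sigma\ne2$ is also left open.
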